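\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\newcommand\A{\mathcal A}
\renewcommand\S{\mathcal S}
\newcommand\e{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\title{Permutations whose powers avoid 132}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every set $E$ of positive integers containing 1 and 2, we enumerate by cycle type the permutations $\pi$ such that $\pi^e$ avoids 132 for all $e\in E$. The total count for $E=\{1,2\}$ is a recent theorem of Archer and Graves. The generating function is algebraic when $E$ is finite, but it is not D-finite when all powers are required to avoid 132. We settle questions of B\'ona and Smith and of Burcroff and Defant. For $E=\{1,k\}$ with $k\ge3$, we prove that the growth rate is strictly between 2 and 4 and tends to 4 with $k$.
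\end{abstract}

\section{Introduction}

B\'ona and Smith \cite{BS} call a permutation $\pi$ \emph{strongly $\tau$-avoiding} if neither $\pi$ nor $\pi^2$ contains the pattern $\tau$. For $\tau=132$, the generating function was recently found by Archer and Graves \cite{AG26}. They deduced that the growth rate is 2, and that there are fewer than $2^n$ such permutations of size $n$ once $n$ is large. Their work builds on the counts of 132-avoiding involutions \cite{SS} and of 132-avoiding permutations made of 3-cycles \cite{AG22}. The 132-avoiding permutations of order dividing 3 were counted by Archer and Laudone \cite{AL}.

Higher powers have been considered as well. Burcroff and Defant \cite{BD} introduced \emph{powerful} avoidance, in which every power of $\pi$ avoids $\tau$. Archer and Geary \cite{AGe} introduced \emph{chain} avoidance, in which a pattern is prescribed for each of the first $N$ powers. As far as we know, no formula for the single pattern 132 has been found that goes beyond the square.

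To treat these conditions together, let $\A_n(E)$ be the set of $\pi\in\S_n$ such that $\pi^e$ avoids 132 for every $e\in E$, and let $a_n(E)=|\A_n(E)|$. Write $\mathbb N=\{1,2,\ldots\}$, and let $\omega_n$ be the number of 132-avoiding permutations of size $n$ and order at most 3. The two parts of the next question come from the closing sections of \cite{BS} and \cite{BD}, respectively.

\begin{question}\label{ques}
(a) Does $a_n(\{1,2\})\le2^n$ hold for every $n$?
(b) Do the asymptotic relations $\omega_n\sim a_n(\mathbb N)\sim a_{n-1}(\{1,2\})$ hold?
\end{question}

In this paper, we enumerate $\A_n(E)$ for every $E\supseteq\{1,2\}$, finite or infinite. Give each $q$-cycle the weight $t_q$, give a permutation the product of the weights of its cycles, and let $A_E$ be the total weight of $\bigcup_{n\ge0}\A_n(E)$. Let $c(x)=\sum c_nx^n$ be the Catalan generating function. Let $\|t\|_n$ be the distance from $t$ to the nearest multiple of $n$, and for $0<r<n$ put
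\[
\delta_E(r,n)=\min\{\|er\|_n : e\in E,\ n\nmid er\}.
\]

\begin{theorem}\label{thm:main}
Suppose $\{1,2\}\subseteq E\subseteq\mathbb N$. Let $g$ be the greatest common divisor of the multiples of $3$ in $E$, with $g=0$ if there are none. Define
\[
G_2=\frac1{1-t_1-t_2c(t_2)},\qquad G_3=\frac1{\sqrt{2\sqrt{1-4t_3}-1}-t_1},
\]
\[
R_2=t_2c(t_2)G_2,\qquad R_3=0,\qquad R_q=\sum_{\substack{0<p<q\\ \gcd(p,q)=1}}\ \sum_{j\ge1}c_{j\delta_E(p,q)}\,t_q^j\quad(q\ge4),
\]
and $K_m=1+\sum_{q\ge2,\ q\mid m}R_q$, so that $K_0$ contains every $R_q$. Then
\[
A_E=K_g\,G_3+\frac{K_0-K_g}{1-t_1}.
\]
\end{theorem}

We write $A_E(x)$, $G_2(x)$, and so on for the series obtained by setting $t_q=x^q$. The main theorem of \cite{AG26} is the formula for $A_{\{1,2\}}(x)$. For longer chains and for powerful avoidance we obtain closed forms.

\begin{corollary}\label{cor:chain}
Let $E=\{1,\ldots,N\}$ with $N\ge3$, or let $E=\mathbb N$. Then
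\[
A_E(x)=G_2(x)+G_3(x)+\frac{R(x)-1}{1-x},
\]
where, with $\varphi$ denoting Euler's function, in the first case
\[
R(x)=\sum_{q=4}^N\varphi(q)\bigl(c(x^q)-1\bigr)+\sum_{\substack{q,q'\le N<q+q'\\ \gcd(q,q')=1}}\frac{\bigl(c(x^{q+q'})-1\bigr)(1-x^{q+q'})}{(1-x^q)(1-x^{q'})},
\]
and in the second case $R(x)=\sum_{q\ge4}\varphi(q)\bigl(c(x^q)-1\bigr)$.
\end{corollary}

Section~\ref{sec:cycle} describes strongly 132-avoiding permutations in a form that is compatible with taking powers, and Section~\ref{sec:count} proves the two statements above. In Section~\ref{sec:analytic} we show that $A_E(x)$ is algebraic for finite $E$, and is not D-finite if $E$ contains an infinite arithmetic progression. There we also answer Question~\ref{ques}. Part (a) holds with the sharp bound $\frac{101}{128}2^n$ for $n\ge1$. In part (b), the first relation is true and the second is false.

Section~\ref{sec:k} drops the hypothesis $2\in E$. We do not have an exact enumeration in that case, but we show that the square is the only higher power that gives growth rate 2.

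\begin{theorem}\label{thm:k}
For every $k\ge3$,
\[
2<\liminf_{n\to\infty}a_n(\{1,k\})^{1/n}\le\limsup_{n\to\infty}a_n(\{1,k\})^{1/n}<4.
\]
Moreover, the lower limit is $4-O\bigl((\log k)/k\bigr)$ as $k\to\infty$.
\end{theorem}

\subsection{Definitions and notation}

Let $\S_n(132)$ be the set of 132-avoiding permutations of $\{1,\ldots,n\}$. It has $c_n$ elements and is closed under inverses. Products are composed from right to left, and $\iota_m$ is the identity of $\S_m$. Intervals such as $[a,b]$ and $(a,b]$ are sets of integers. When $n$ is understood, $B_m=[1,m]$ and $T_m=(n-m,n]$.

The direct sum $\sigma\oplus\tau$ places $\tau$ above and to the right of $\sigma$, and the skew sum $\sigma\ominus\tau$ places it below and to the right. A skew sum avoids 132 exactly when both summands do. If $\sigma$ is nonempty, then $\sigma\oplus\tau$ avoids 132 exactly when $\sigma$ does and $\tau$ is an identity. The following facts about $\sigma\in\S_n(132)$ are immediate from the definition, the second being the first applied to $\sigma^{-1}$.
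\begin{itemize}
\item[(F1)] If $\sigma(b)=n$, then $\sigma(B_b)=T_b$ and $\sigma(T_{n-b})=B_{n-b}$.
\item[(F2)] If $\sigma(n)=u$, then $\sigma(T_u)=B_u$ and $\sigma(B_{n-u})=T_{n-u}$.
\item[(F3)] The entries above and to the right of any given entry are increasing.
\item[(F4)] If $\sigma(a)=\max\sigma(B_a)$, then $\sigma(B_a)$ is an interval.
\end{itemize}
Table~\ref{tab} lists values obtained from Theorem~\ref{thm:main}. Its first row agrees with \cite{BS,AG26}.

\begin{table}[ht]
\centering
\begin{tabular}{l||rrrrrrrrrrrrr}
$E\ \backslash\ n$&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline\hline
$\{1,2\}$&1&2&5&12&24&50&101&202&398&806&1568&3148&6198\\
$\{1,2,3\}$&1&2&5&12&22&44&79&140&262&494&856&1698&3142\\
$\{1,2,3,4\}$&1&2&5&12&22&44&79&140&260&492&852&1694&3130\\
$\mathbb N$&1&2&5&12&22&44&79&140&260&492&850&1690&3122
\end{tabular}
\caption{The numbers $a_n(E)$.}\label{tab}
\end{table}

\section{$\A_n(\{1,2\})$ and the cycle containing $n$}\label{sec:cycle}

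The division into cases by the length of the cycle containing $n$, and the families that result, are due to Archer and Graves \cite{AG26}. We give short independent proofs. The new point is that the permutations with long cycles are conjugates of rotations, which lets us control all their powers.

\subsection{Twisted rotations}

Let $\rho_t\in\S_n$ be addition of $t$ modulo $n$. For $\psi\in\S_n$, let $m(\psi)$ be the largest point moved by $\psi$, with $m(\iota_n)=0$. For $d\le n$, exactly $c_d$ permutations $\psi\in\S_n(132)$ satisfy $m(\psi)\le d$.

\begin{lemma}\label{lem:rot}
Let $\psi\in\S_n(132)$ with $m(\psi)<n/2$, and suppose $n\nmid t$. Then $\psi\rho_t\psi^{-1}$ avoids $132$ if and only if $m(\psi)\le\|t\|_n$.
\end{lemma}

\begin{proof}
Put $\sigma=\psi\rho_t\psi^{-1}$. Taking inverses if necessary, assume $0<t\le n/2$. If $m(\psi)\le t$, write $\psi=\alpha\oplus\iota_{n-t}$. Evaluating $\sigma$ on $B_t$, $(t,n-t]$ and $T_t$ gives
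\begin{equation}\label{eq:rot}
\sigma=(\alpha^{-1}\oplus\iota_{n-2t})\ominus\alpha,
\end{equation}
which avoids 132. Conversely, $\psi$ fixes every point of $[n-t,n]$, so $\sigma(n-t)=n$ and $\sigma(T_t)=\psi(B_t)$. If $\sigma$ avoids 132, then (F1) gives $\psi(B_t)=B_t$. Hence $\psi=\alpha\oplus\tau$ with $\alpha\in\S_t$, and $\tau$ is an identity because $\psi$ avoids 132.
\end{proof}

A \emph{twisted rotation} is a permutation $\psi\rho_r\psi^{-1}$ with $0<r<n$, $r\ne n/2$, $\psi\in\S_n(132)$ and $m(\psi)\le\|r\|_n$. All its cycles have length $n/\gcd(r,n)$, and its inverse is again a twisted rotation. It determines the pair $(r,\psi)$. Indeed, the entry $n$ is in a position greater than $n/2$ exactly when $r<n/2$. In that case $r$ and $\psi$ can be read from \eqref{eq:rot}, and otherwise they can be read from the inverse.

The next proposition corresponds to Lemmas 2.2 and 2.6 and Propositions 3.3 and 3.4 of \cite{AG26}.

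\begin{proposition}\label{prop:cycle}
Let $\pi\in\A_n(\{1,2\})$.
\begin{itemize}
\item[(a)] If $n$ is in a $2$-cycle, then $\pi=\alpha\ominus\mu\ominus\alpha^{-1}$, where $\alpha$ ends in its largest entry and $\mu$ is an involution.
\item[(b)] If $n$ is in a $3$-cycle with elements $x<y<n$, then every element greater than $y$ is in a $3$-cycle.
\item[(c)] If $n$ is in a longer cycle, then $\pi$ is a twisted rotation.
\end{itemize}
\end{proposition}

\begin{proof}
Put $b=\pi^{-1}(n)$, $u=\pi(n)$ and $r=n-b\ge1$. By (F1), $\pi(B_b)=(r,n]$ and $\pi(T_r)=B_r$, so $u\le r$.

In (a) we have $u=b$, and (F2) gives $\pi(T_b)=B_b$. Thus $\pi=\alpha\ominus\mu\ominus\beta$ with $\alpha,\beta\in\S_b$ and $\alpha(b)=b$. Since $\pi^2=\beta\alpha\oplus\mu^2\oplus\alpha\beta$ avoids 132, both $\mu^2$ and $\alpha\beta$ are identities.

In (b) and (c) we have $u\ne b$. Inversion exchanges $u$ and $b$, so assume $u<b$. Put $v=\pi(u)$ and $a=\pi^{-1}(b)$. Then $r<v<n$ and $\pi^2(a)=n$, and (F1) for $\pi^2$ gives $v\le n-a$. If $b\le r$, then $a\in T_r$, so $a+v>b+r=n$, a contradiction. Therefore $r<b$, and consequently $a<b$.

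Let $U=\pi(B_r)=\pi^2(T_r)$, a subset of $(r,n]$. Since $\pi^2(b)=u\le r$, (F3) shows that $\pi^2$ is increasing on $T_r$. In particular, $\max U=v$. Also $n\notin U$, so $U\ne T_r$ and $\min U\le b$.

\smallskip\noindent\emph{Case $v=b$.} This is the situation of (b), with $y=b$. By (F2), $\pi^2(B_r)=T_r$, so $\pi(U)=T_r$. The positions in $U$ exceed $u$, and their entries exceed $\pi(u)=b$. By (F3), $\pi$ is increasing on $U$. So $\pi^3$ is an increasing map of $T_r$ onto itself, and it fixes $T_r$ pointwise. Since $\pi(T_r)=B_r$, this proves (b).

\smallskip
In the two remaining cases it is enough to prove that $U=(r,2r]$. For then $\pi=(\gamma\oplus\tau)\ominus\alpha$ with $\gamma,\alpha\in\S_r$. Here $\tau$ is an identity because $\pi$ avoids 132, and $\gamma=\alpha^{-1}$ because $\pi^2$ is increasing on $T_r$. This is the form \eqref{eq:rot}.

\smallskip\noindent\emph{Case $v<b$.} Here $b\notin U$, so $a>r$. By (F1) for $\pi^2$, we have $\pi(B_a)=\pi^{-1}(T_a)\subseteq B_b$. Since $\pi(a)=b$, (F4) gives $\pi(B_a)=(b-a,b]$. This set lies in $(r,n]$, so $b-a\ge r$. As $\pi$ maps $(b-a,b]$ onto $T_a$, we also have
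\[
\pi(B_{b-a})=(r,n-a].
\]
If $a\le b-a$, then $b=\pi(a)\le n-a$, contrary to $a>r$. So $B_{b-a}\subseteq B_a$, which gives $r+1\in(b-a,b]$. Thus $b-a=r$, and the display reads $U=(r,2r]$.

\smallskip\noindent\emph{Case $v>b$.} Here $\pi^2(u)=\pi(v)\le r$. Let $Y=\{y\in(u,b]:\pi(y)\le b\}$. If $y\in Y$, then $\pi(y)\in(r,b]$, and so $\pi^2(y)>r$. Applying (F3) to the entry of $\pi^2$ in position $u$ gives $\pi^2(y)<\pi^2(b+1)=\min U\le b$. Hence $\pi(y)\in Y$. It follows that $Y=\pi(Y)\subseteq(r,b]$.

Suppose $u<r$. No $y\in(u,r]$ belongs to $Y$, so each such $y$ satisfies $b<\pi(y)<v$. By (F4), $\pi(B_u)$ is an interval with maximum $v$. It omits $\pi(r)$, so it too lies above $b$. This contradicts $\min U\le b$. Therefore $u=r$, and $U$ is an interval.

Since $v\ne n$, we now have $\pi^2(u)<u=\pi^2(b)$. Any $y\in Y$ would give the 132 pattern $\pi^2(u)\,\pi^2(y)\,\pi^2(b)$, so $Y$ is empty. Thus the value $r+1\le b$ does not occur in the positions $(r,b]$, and it must belong to $U$. Hence $U=(r,2r]$.
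\end{proof}

\subsection{Frames of 3-cycles}

A \emph{frame} is a 132-avoiding permutation, possibly empty, all of whose cycles have length 3. By \cite[Theorem 3.12]{AG22}, in the form given in \cite[Lemma 2.5]{AG26}, the generating function for frames by number of cycles is
\begin{equation}\label{eq:F}
F(t)=\frac{c(tc(t))}{2-c(tc(t))}=\frac1{\sqrt{2\sqrt{1-4t}-1}}.
\end{equation}
For a frame $\alpha\in\S_{3h}$ and any $\beta\in\S_m$, let $W_\alpha(\beta)\in\S_{3h+m}$ act as $\beta$ on the \emph{block} $(h,h+m]$ and as $\alpha$ on the other points. Both identifications preserve order.

\begin{example}
The permutation $W_{231}(21)=43251$ has square $52314$, which avoids 132. Its cube is $13245$, which does not.
\end{example}

\begin{lemma}\label{lem:frame}
If $\alpha\in\S_{3h}$ is a frame, then $B_h$ is the set of minima of its cycles. The permutation $W_\alpha(\beta)$ avoids $132$ if and only if $\beta$ does.
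\end{lemma}

\begin{proof}
If $x<y$ are the two smallest elements of a 3-cycle, then one of the points $(x,y)$ and $(y,x)$ is in the plot of $\alpha$. A 3-cycle with minimum greater than $y$ would give an inversion above and to the right of that point. This proves the first claim, and shows that $W_\alpha(\beta)$ has no entry below and to the left of its block.

If $h\ge1$, the plot of $\alpha$ contains $(x,h+1)$ or $(h+1,x)$ for some $x\le h$. All points with both coordinates greater than $h$ are above and to the right of this one, so they are increasing by (F3). Hence the entries of $W_\alpha(\beta)$ above and to the right of the block are increasing.

Now take a 132 pattern in $W_\alpha(\beta)$. It must meet the block, so its ``1'' is in the block. If one of its other two entries were outside the block, both would be, and they would form an inversion above and to the right of the block. So the pattern lies in $\beta$. The converse is clear.
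\end{proof}

The following decomposition is the one used in \cite[Theorem 2.9]{AG26}.

\begin{lemma}\label{lem:peel}
Every strongly $132$-avoiding permutation $\pi$ can be written uniquely as $W_\alpha(\beta)$, where $\alpha$ is a frame and $\beta$ is either empty or has its largest element outside all $3$-cycles. The permutation $\beta$ strongly avoids $132$.
\end{lemma}

\begin{proof}
Delete the cycle of the largest remaining element for as long as this cycle has length 3. If $\pi=W_\alpha(\beta)$ as stated, this deletes exactly the cycles of $\alpha$, which proves uniqueness.

For existence, note that the restriction of $\pi$ to any union of cycles strongly avoids 132. So the deleted cycles form a frame, and the remaining set $Z$ carries a strongly 132-avoiding permutation. Assume $Z\neq\emptyset$, and let $x<y<z$ be the elements of a deleted cycle, so that $z>\max Z$. Apply Proposition~\ref{prop:cycle}(b) to the restriction to $Z\cup\{x,y,z\}$. Since $\max Z$ is not in a 3-cycle, $y>\max Z$. Then (F1), applied to this restriction or its inverse, gives $x<\min Z$. Thus $Z$ is in the position of the block.
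\end{proof}

\section{$\A_n(E)$ with $\{1,2\}\subseteq E$}\label{sec:count}

A \emph{core} is the empty permutation, a 132-avoiding involution that moves its largest element, or a twisted rotation with cycle length at least 4.

\begin{lemma}\label{lem:cores}
Among the cores belonging to $\bigcup_n\A_n(E)$, the nonempty involutions have total weight $R_2$, and the twisted rotations with cycle length $q\ge4$ have total weight $R_q$.
\end{lemma}

\begin{proof}
Every 132-avoiding involution belongs to $\bigcup_n\A_n(E)$. Let $G$ be their total weight. Those moving their largest element are exactly the permutations in Proposition~\ref{prop:cycle}(a) with $\alpha$ and $\mu$ avoiding 132. They have weight $t_2c(t_2)G$. Hence $G=1+t_1G+t_2c(t_2)G$, that is, $G=G_2$.

The $e$-th power of $\psi\rho_r\psi^{-1}$ is $\psi\rho_{er}\psi^{-1}$. By Lemma~\ref{lem:rot}, this twisted rotation is in $\A_n(E)$ exactly when $m(\psi)\le\delta_E(r,n)$. Since $\delta_E(r,n)\le\|r\|_n$, there are $c_{\delta_E(r,n)}$ choices of $\psi$. Write $(r,n)=(jp,jq)$ with $\gcd(p,q)=1$. Then the weight is $t_q^j$ and $\delta_E(r,n)=j\delta_E(p,q)$.
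\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the permutations $\pi$ built as follows. Start with a core $\kappa$, choose $j\ge0$ and frames $\alpha_0,\ldots,\alpha_j$, and set
\[
\pi^{(0)}=W_{\alpha_0}(\kappa),\qquad\pi^{(i)}=W_{\alpha_i}(\pi^{(i-1)}\oplus1),\qquad\pi=\pi^{(j)}.
\]
By Lemma~\ref{lem:peel}, Proposition~\ref{prop:cycle} and induction on size, every strongly 132-avoiding permutation is built in exactly one such way.

If $3\nmid e$, then $\pi^e$ is built by the same steps from $\kappa^e$ and the frames $\alpha_i^e=\alpha_i^{\pm1}$. By Lemma~\ref{lem:frame}, it avoids 132 exactly when $\kappa^e$ does. If $3\mid e$, then $\pi^e=\iota_h\oplus\kappa^e\oplus\iota_{2h+j}$, where $h$ is the total number of cycles in the frames. For $h=0$ this avoids 132 exactly when $\kappa^e$ does, and for $h>0$ exactly when $\kappa^e$ is an identity.

So $\pi$ is counted by $A_E$ if and only if $\kappa$ is counted by $A_E$ and at least one of the following holds: $\kappa^g$ is an identity, or all the frames are empty. By Lemma~\ref{lem:cores}, the cores counted by $A_E$ have weight $K_0$, and those with $\kappa^g$ an identity have weight $K_g$. By \eqref{eq:F}, the choices of $j$ and the frames have weight $\sum_jt_1^jF(t_3)^{j+1}=G_3$. With empty frames only, they have weight $1/(1-t_1)$. The formula follows.
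\end{proof}

The same argument shows that $G_3$ counts the 132-avoiding permutations of order dividing 3, in agreement with \cite{AL}. From now on we write
\begin{equation}\label{eq:f}
R(x)=\sum_{q\ge4}R_q(x)=\sum_nf_nx^n,\qquad f_n=\sum_{\substack{0<r<n\\ n/\gcd(r,n)\ge4}}c_{\delta_E(r,n)}.
\end{equation}

We use two standard facts about Farey fractions \cite[Chapter III]{HW}. Consecutive fractions $p/q<p'/q'$ of order $N$ in $[0,1]$ satisfy $p'q-pq'=1$. Their denominators $(q,q')$ run once through the coprime pairs with $q,q'\le N<q+q'$. By the first fact, the integer pairs $(r,n)$ with $n>0$ and $p/q<r/n<p'/q'$ are exactly
\begin{equation}\label{eq:cone}
(r,n)=j(p,q)+i(p',q'),\qquad i,j\ge1.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:chain}]
Here $g=3$, so $K_g=1$. Also $R_2(x)=(1-x)G_2(x)-1$. Theorem~\ref{thm:main} thus gives the stated formula, with $R(x)$ as in \eqref{eq:f}. If $[1,q]\subseteq E$, then $\delta_E(p,q)=1$ for every $p$ coprime to $q$, so $R_q(x)=\varphi(q)(c(x^q)-1)$. This settles $E=\mathbb N$, and accounts for the first sum when $E=[1,N]$.

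The remaining pairs $(r,n)$ have the form \eqref{eq:cone}. We claim that $\delta_E(r,n)=\min(i,j)$. For $1\le e\le N$ and $f\in\mathbb Z$, write $(f,e)=s(p,q)+s'(p',q')$ with $s,s'\in\mathbb Z$. Since $0<e<q+q'$, we have $ss'\le0$. Therefore
\[
|er-fn|=|si-s'j|=|s|i+|s'|j\ge\min(i,j).
\]
Equality holds for one of $(f,e)=(p,q)$ and $(p',q')$, which proves the claim. Finally,
\[
\sum_{i,j\ge1}c_{\min(i,j)}x^{qj+q'i}=\bigl(c(x^{q+q'})-1\bigr)\left(1+\frac{x^q}{1-x^q}+\frac{x^{q'}}{1-x^{q'}}\right),
\]
which is the summand of the second sum.
\end{proof}

For $N=2$ the same computation applies, except that $r/n=1/3$ and $2/3$ must be left out. It gives
\begin{equation}\label{eq:R12}
R(x)=2\bigl(c(x^3)-1\bigr)\left(\frac x{1-x}+\frac{x^2}{1-x^2}\right).
\end{equation}
As $g=0$ in this case, $A_{\{1,2\}}(x)=(1+R_2(x)+R(x))G_3(x)$. This is the theorem of Archer and Graves.

\section{Analytic properties of $A_E(x)$}\label{sec:analytic}

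Throughout this section, $\{1,2\}\subseteq E$. We use the following facts about D-finite series \cite{St}. They form a ring containing the algebraic series. A convergent one continues analytically along every path that avoids a certain finite set.

\begin{theorem}
If $E$ is finite, then $A_E(x)$ is algebraic. If $E$ contains an infinite arithmetic progression, and in particular if $E=\mathbb N$, then $A_E(x)$ is not D-finite.
\end{theorem}

\begin{proof}
A series $\sum_jc_{jd}z^j$ is obtained by averaging $c$ over roots of unity, so it is algebraic. Hence each $R_q(x)$ is algebraic, and so is $K_g(x)$ if $g>0$. By Theorem~\ref{thm:main}, $A_E(x)$ is algebraic, or D-finite, exactly when $R(x)$ is.

Suppose $N=\max E$ is finite. The function $\theta\mapsto\min_{e\in E}\|e\theta\|_1$ is made of linear pieces $\pm(e\theta-f)$. Its zeros and breakpoints are fractions with denominator at most $2N$. So between consecutive Farey fractions of order $2N$, in the coordinates \eqref{eq:cone}, we have $\delta_E(r,n)=\mu i+\nu j$ for fixed integers $\mu,\nu\ge0$, not both zero. Thus $R(x)$ is a finite sum of series $R_q(x)$ and series
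\[
\sum_{i,j\ge1}c_{\mu i+\nu j}\,x^{q'i+qj}.
\]
Replacing $c_d$ by $y^d$ turns such a series into a rational function, with at most double poles in $y$. By partial fractions, its coefficient of $y^d$ for $d\ge1$ is a finite sum of terms $(C+C'd)\xi^d$. Here $C,C',\xi$ are algebraic functions of $x$, and $\xi^\mu=x^{q'}$ or $\xi^\nu=x^q$. For small $x>0$, the original series is the sum of the corresponding terms $C(c(\xi)-1)+C'\xi c'(\xi)$. It is therefore algebraic.

Now suppose $E$ contains an infinite progression with difference $s$, and let $\gcd(p,q)=1$. The residues $ep$ modulo $q$ cover a coset of the subgroup generated by $\gcd(s,q)$. It follows that $\delta_E(p,q)\le s$ when $q>s$, and this bound is trivial when $q\le s$. Let $\ell\ge5$ be prime and let $n\equiv\ell\pmod{\ell!}$. Then $\ell$ is the least prime factor of $n$, so \eqref{eq:f} gives
\[
c_{n/\ell}\le f_n\le n\,4^{sn/\ell}.
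\]
The part of $R(x)$ with exponents in this residue class thus has radius of convergence between $4^{-s/\ell}$ and $4^{-1/\ell}$. As $\ell$ varies, infinitely many different radii occur.

Each such part is a linear combination of series $R(\zeta x)$ with $\zeta$ a root of unity. If $R(x)$ were D-finite, each radius would be the modulus of a point in its finite exceptional set, a contradiction.
\end{proof}

Let $i_n$ be the coefficient of $x^n$ in $R_2(x)$. There are $\binom n{\lfloor n/2\rfloor}$ involutions in $\S_n(132)$ \cite[Proposition 5]{SS}, so for $n\ge1$,
\begin{equation}\label{eq:i}
i_n=\binom n{\lfloor n/2\rfloor}-\binom{n-1}{\lfloor(n-1)/2\rfloor}\sim\frac{2^n}{\sqrt{2\pi n}}.
\end{equation}

\begin{proposition}\label{prop:asym}
We have $a_n(E)\sim C_E\,2^n/\sqrt n$, where $C_E=\sqrt{2/\pi}$ if $g$ is odd, and
\[
C_E=\frac1{\sqrt{2\pi}\,\bigl(\sqrt{\sqrt2-1}-\frac12\bigr)}\approx2.778
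\]
if $g$ is even, including $g=0$.
\end{proposition}

\begin{proof}
Since $\min(\|r\|_n,\|2r\|_n)\le n/3$, we have $f_n\le n4^{n/3}$. So $R(x)$ has radius of convergence greater than $1/2$. The same holds for $G_3(x)=F(x^3)/(1-xF(x^3))$, because $F$ has nonnegative coefficients, has radius $3/16$, and satisfies $F(1/8)<2$.

By Theorem~\ref{thm:main}, $A_E(x)$ differs from $R_2(x)H(x)$ by a series of radius greater than $1/2$. Here $H(x)=G_3(x)$ if $g$ is even, and $H(x)=1/(1-x)$ if $g$ is odd. By \eqref{eq:i}, the ratio $i_{n-j}/i_n$ tends to $2^{-j}$ for fixed $j$, and is $O(2^{-j}\sqrt{j+1})$ uniformly. Dominated convergence gives $a_n(E)\sim H(1/2)\,i_n$.
\end{proof}

\begin{corollary}
We have $\omega_n\sim a_n(\mathbb N)$, but
\[
\lim_{n\to\infty}\frac{a_n(\mathbb N)}{a_{n-1}(\{1,2\})}=4\sqrt{\sqrt2-1}-2\approx0.574.
\]
\end{corollary}

\begin{proof}
We have $\binom n{\lfloor n/2\rfloor}\le\omega_n\le a_n(\mathbb N)$. Now apply Proposition~\ref{prop:asym} with $g=3$ and with $g=0$.
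\end{proof}

\begin{proposition}
For all $n\ge1$ we have $a_n(E)\le\frac{101}{128}\,2^n$. Equality holds for $E=\{1,2\}$ and $n=7,8$.
\end{proposition}

\begin{proof}
We may take $E=\{1,2\}$. Put $\theta=101/128$ and $u_n=a_n(E)/2^n$. Table~\ref{tab} covers $n\le13$, so let $n\ge14$ and use induction. The series
\[
P(t)=1-1/F(t)=2tc(t)\,c(tc(t))=\sum_jp_jt^j=2t+4t^2+12t^3+42t^4+\cdots
\]
has nonnegative coefficients. From $(1-x-P(x^3))A_E(x)=1+R_2(x)+R(x)$ we get
\[
u_n=\frac{u_{n-1}}2+\sum_{1\le j\le n/3}\frac{p_j}{8^j}u_{n-3j}+\frac{i_n+f_n}{2^n}.
\]
Every $u_m$ on the right is at most $\theta$, except for $u_0=1$, which can only occur with $j\ge5$. Since $\frac12+P(\frac18)=\frac32-\sqrt{\sqrt2-1}$, it suffices to show that
\begin{equation}\label{eq:slack}
\frac{i_n}{2^n}+\frac{f_n}{2^n}+(1-\theta)\sum_{j\ge5}\frac{p_j}{8^j}\le\theta\Bigl(\sqrt{\sqrt2-1}-\tfrac12\Bigr)=0.1133\ldots.
\end{equation}
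By \eqref{eq:i}, $i_{2m}/4^m=\frac12\binom{2m}m4^{-m}$ decreases with $m$, and $i_{2m+1}\le2i_{2m}$. So $i_n/2^n\le1716/2^{14}<0.1048$.

By \eqref{eq:R12}, $f_n\le4s_m$, where $m=\lfloor(n-1)/3\rfloor$ and $s_m=c_1+\cdots+c_m$. Here $s_4=22$, $s_5=64$ and $s_{m+1}\le5s_m$. So $f_n/2^n\le88/2^{14}<0.0054$.

Finally, subtracting the first four terms from $P(1/8)$ gives $\sum_{j\ge5}p_j8^{-j}<0.0103$. The left side of \eqref{eq:slack} is therefore less than $0.1048+0.0054+0.0022=0.1124$.
\end{proof}

\section{$\A_n(\{1,k\})$ with $k\ge3$}\label{sec:k}

This section proves Theorem~\ref{thm:k}, which is the combination of Propositions~\ref{prop:lower} and~\ref{prop:upper}.

\subsection{Lower bounds}

\begin{proposition}\label{prop:lower}
Let $k\ge3$ and $q=\lceil k/2\rceil$. Then $\lambda=\liminf_na_n(\{1,k\})^{1/n}$ satisfies
\[
\lambda>2\qquad\text{and}\qquad\lambda\ge\bigl(c_q^{2q-2}/q!\bigr)^{1/(2q^2)}=4-O\bigl((\log k)/k\bigr).
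\]
\end{proposition}

\begin{proof}
Call $(\alpha,\beta)\in\S_m(132)^2$ \emph{good} if $(\beta\alpha)^q=\iota_m$, and let $h_m$ be the number of good pairs. For a good pair, $\pi=\alpha\ominus\beta$ avoids 132 and has square $\beta\alpha\oplus\alpha\beta$. So $\pi^{2q}$ is the identity, and $\pi^k$ is the identity or $\pi^{-1}$. Appending a fixed point when $n$ is odd gives $a_n(\{1,k\})\ge h_{\lfloor n/2\rfloor}$.

If $(\alpha,\beta)$ and $(\alpha',\beta')$ are good, so is $(\alpha\ominus\alpha',\beta'\ominus\beta)$. Hence $h_{m+m'}\ge h_mh_{m'}$. By Fekete's lemma, $h_m^{1/m}$ converges to $\eta=\sup_mh_m^{1/m}$, and $\lambda\ge\sqrt\eta$.

The pair $\bigl((\alpha\oplus1)\ominus\alpha',\ \beta'\ominus(\beta\oplus1)\bigr)$ is also good, and it determines the two pairs it is made from. The empty pair and $(\iota_q,\,23\cdots q1)$ are good pairs not of this form. Thus $H(y)=\sum h_my^m$ satisfies $H\ge1+y^q+yH^2$ at every $y>0$ where it converges. This forces $4y(1+y^q)\le1$. So the radius of convergence is less than $1/4$, which gives $\eta>4$ and $\lambda>2$.

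For the second bound, take $\alpha_i,\beta_i\in\S_q(132)$ and set
\[
\alpha=(\alpha_1\ominus\cdots\ominus\alpha_{q-1})\oplus\iota_q,\qquad\beta=\beta_1\ominus\cdots\ominus\beta_{q-1}\ominus\iota_q.
\]
Both avoid 132, and $\beta\alpha$ cyclically permutes the $q$ consecutive intervals of length $q$. The pair is good exactly when
\[
\beta_1\alpha_{q-1}\,\beta_2\alpha_{q-2}\cdots\beta_{q-1}\alpha_1=\iota_q.
\]
Let $\nu(\sigma)$ be the number of ways to write $\sigma\in\S_q$ as a product of $q-1$ elements of $\S_q(132)$. Since $\nu(\sigma^{-1})=\nu(\sigma)$, the equation has $\sum_\sigma\nu(\sigma)^2$ solutions. By the Cauchy--Schwarz inequality, $h_{q^2}\ge c_q^{2q-2}/q!$. The estimate follows from $\log c_q=q\log4-O(\log q)$ and $q!\le q^q$.
\end{proof}

\subsection{The upper bound}

We make many local changes to a permutation, each of which can be detected in its $k$-th power. This kind of counting is in the spirit of Kesten's pattern theorem \cite{Ke}.

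A \emph{slot} of $\pi\in\S_n(132)$ is an interval $I$ of positions such that $\pi(I)$ is an interval and no entry lies below and to the left of it. To \emph{refill} a slot is to rearrange its entries into any 132-avoiding order. This preserves 132-avoidance, and disjoint slots can be refilled independently. For a large integer $L$, put $\ell=\lceil3\log_2L\rceil$. Call a slot $I$ of length $L$ \emph{useful} if $J=\pi(I)$ is disjoint from $I$ and $\pi$ is not increasing on any $\ell$ consecutive positions in $J$.

\begin{lemma}\label{lem:slots}
For each sufficiently large $L$ there is $\e>0$ such that all but $O((4-\e)^n)$ permutations in $\S_n(132)$ have at least $\e n$ pairwise disjoint useful slots.
\end{lemma}

\begin{proof}
We use the standard Dyck path encoding (see \cite{Kr}). Put $m_0=n+1$ and $m_i=\min\pi(B_i)$, and concatenate the words $\mathsf u^{m_{i-1}-m_i}\mathsf d$ for $i=1,\ldots,n$. The resulting word has length $2n$. It determines $\pi$, since by (F3) an entry that is not a new minimum is the least unused value above the current minimum.

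Let $X$ count the factors $\mathsf{du}w\mathsf d$ with $w$ a Dyck word of length $2L-2$. Suppose such a factor starts at the $i$-th letter $\mathsf d$. Then $m_i-m_{i+j}\ge j$ for $1\le j\le L$, with equality for $j=L$. By the rule just stated, the positions $(i,i+L]$ hold the values $[m_i-L,m_i)$, so they form a slot. These slots are disjoint, because distinct factors $\mathsf uw\mathsf d$ of equal length cannot overlap.

Let $Y$ count the factors $\mathsf d^\ell$. Every increasing run of $\ell$ consecutive entries produces one. The images of our slots are disjoint, so at most $Y$ of them contain such a run of positions. Also, a slot further to the right has smaller values, so at most one of our slots meets its own image. Thus at least $X-Y-1$ of them are useful.

In a uniformly random word in $\{\mathsf u,\mathsf d\}^{2n}$, the mean of $X-Y$ is
\[
2n\bigl(c_{L-1}2^{-2L-1}-2^{-\ell}\bigr)+O(1).
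\]
The coefficient of $n$ is positive for large $L$, since its two terms have orders $L^{-3/2}$ and $L^{-3}$. Changing one letter changes $X-Y$ by at most $2L+1+\ell$. The bounded differences inequality \cite{McD} says that a function of $2n$ independent variables, each affecting it by at most $b$, falls $t$ below its mean with probability at most $\exp(-t^2/(nb^2))$. Taking $t$ to be half the mean proves the lemma.
\end{proof}

\begin{lemma}\label{lem:four}
If $\sigma,\tau\in\S_4$ and $\sigma\ne\iota_4$, then $\sigma\gamma\tau$ contains $132$ for some $\gamma\in\S_4(132)$.
\end{lemma}

\begin{proof}
Otherwise $\gamma\mapsto\sigma\gamma\tau$ permutes $\S_4(132)$. The matrix whose $(i,j)$ entry counts the $\gamma\in\S_4(132)$ with $\gamma(i)=j$ is
\[
\begin{pmatrix}1&3&5&5\\3&5&4&2\\5&4&3&2\\5&2&2&5\end{pmatrix}.
\]
It would be preserved by permuting the rows by $\tau^{-1}$ and the columns by $\sigma$. The unique entry 1 fixes the first row and column. The last column is the only one with two entries 2, so it is fixed. The first row then distinguishes the two middle columns, so $\sigma=\iota_4$.
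\end{proof}

Fix $k$, and choose $L$ so large that Lemma~\ref{lem:slots} applies and $\lfloor L/\ell\rfloor>12\cdot2^{k+1}$. Say that an interval $I$ of length $L$ is \emph{flagged} in $\sigma\in\S_n$ if the entries of $\sigma^k$ in the positions $\sigma^{-(k-2)}(I)$ contain 132.

\begin{lemma}\label{lem:flag}
Every useful slot can be refilled so that it becomes flagged.
\end{lemma}

\begin{proof}
Let $I$ be the slot, $J=\pi(I)$, and $S$ the set of the first four positions of $I$. For $0\le t\le L-4$ and $\gamma\in\S_4(132)$, let $\pi_{t,\gamma}$ be obtained by refilling $I$ with $(\gamma\ominus\iota_t)\oplus\iota_{L-4-t}$. It maps $S$ onto the set $J_t$ consisting of the $(t+1)$-st to $(t+4)$-th elements of $J$.

If $y\notin J_t$, then $\pi_{t,\gamma}^{-1}(y)$ does not depend on $\gamma$. It equals $\pi^{-1}(y)$ if $y\notin J$. If $y$ is the $j$-th element of $J$, it is the $j$-th or the $(j+4)$-th element of $I$. Let $Q$ be the set of points reachable from $S$ by at most $k-2$ backward steps of these kinds, allowing both options at each step. Then $Q$ does not depend on $t$ or $\gamma$, and $|Q|\le2^{k+1}$.

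At most $4|Q|$ of the sets $J_t$ meet $Q$, and each contains at most three descents of $\pi$. Since the slot is useful, $J$ contains at least $\lfloor L/\ell\rfloor>12|Q|$ descents. So we can fix $t$ such that $J_t$ misses $Q$ and $\pi$ is not increasing on $J_t$.

By induction on $i\le k-2$, the restriction of $\pi_{t,\gamma}^{-i}$ to $S$ takes values in $Q$ and does not depend on $\gamma$. Also, $\pi_{t,\gamma}$ agrees with $\pi$ on $J_t$, because $J\cap I=\emptyset$. So the pattern of $\pi_{t,\gamma}^k$ in the positions $\pi_{t,\gamma}^{-(k-2)}(S)$ is $\sigma\gamma\tau$, where $\tau$ does not depend on $\gamma$ and $\sigma\ne\iota_4$ is the pattern of $\pi$ on $J_t$. Now apply Lemma~\ref{lem:four}.
\end{proof}

\begin{proposition}\label{prop:upper}
For each $k\ge3$, we have $\limsup_na_n(\{1,k\})^{1/n}<4$.
\end{proposition}

\begin{proof}
Put $N_\sigma(I)=\bigcup_{i=2-k}^1\sigma^i(I)$. If $\sigma'$ agrees with $\sigma$ on $N_\sigma(I)$, then $I$ is flagged in both or in neither. The set $N_\sigma(I)$ has at most $kL$ elements, and each position belongs to it for at most $kL$ intervals $I$.

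Let $\mathcal X$ be the set of $\pi\in\A_n(\{1,k\})$ having at least $\e n$ disjoint useful slots. By Lemma~\ref{lem:slots}, it suffices to bound $|\mathcal X|$. For $\pi\in\mathcal X$, fix such a family of slots. For each slot $I$ in it, let $\pi_I$ be a refilling given by Lemma~\ref{lem:flag}. Join two slots $I,I'$ by an edge if $I'$ meets $N_{\pi_I}(I)$ or $I$ meets $N_{\pi_{I'}}(I')$. This graph has average degree at most $2kL$. By Tur\'an's theorem, we can fix an independent set of size $n'=\lceil\e n/(2kL+1)\rceil$.

Choose any $s$ slots from this set and carry out all their refillings, obtaining $\sigma\in\S_n(132)$. By independence, each chosen slot is flagged in $\sigma$. No interval is flagged in $\pi$, and at most $Ls$ entries have changed. So at most $kL^2s$ intervals are flagged in $\sigma$. Given $\sigma$, there are thus at most $2^{kL^2s}$ possibilities for the chosen slots, and at most $4^{Ls}$ for their original contents. With $\Lambda=2^{kL^2+2L}$, this gives
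\[
|\mathcal X|\binom{n'}s\le4^n\Lambda^s.
\]
Take $s=\lfloor n'/(2\Lambda)\rfloor$, so that $\binom{n'}s\ge(2\Lambda)^s$. Then $|\mathcal X|\le4^n2^{-s}$, and $s$ grows linearly in $n$.
\end{proof}

We have not determined the growth rate of $a_n(\{1,k\})$ exactly for any $k\ge3$. We also do not know whether $A_E(x)$ fails to be D-finite for every infinite $E\supseteq\{1,2\}$.

\end{document}
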